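\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vv}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Convergence of optimal grid inversion\\[0.2cm] for Sturm--Liouville problems with integrable coefficients}
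\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The optimal grid method of Borcea, Druskin and Knizhnerman recovers the coefficient $\si$ of the equation $-(\si y')'=\theta^2\si y$ from the first $n$ eigenvalues and norming constants. Its convergence has been known under asymptotic conditions on the spectral data, which fail as soon as $\si$ has a jump. We prove that the method converges for every positive $\si$ such that $\si$ and $1/\si$ are integrable. The proof yields a uniform error estimate with an absolute constant. For coefficients of bounded variation, we show that the worst-case $L_2$-error of $\log\si$ has the exact order $n^{-1/4}$. Our approach consists in localizing the Lanczos basis from both ends of the interval, and it needs no asymptotics of individual norming constants.

\section{Introduction}

Consider the Sturm--Liouville equation in the impedance form
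\begin{equation}\label{eqv}
-(\si(x)y')'=\theta^2\si(x)y,\quad x\in(0,1),
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
(\si y')(0)=0,\quad y(1)=0.
\end{equation}
Here $\theta^2$ is the spectral parameter. The coefficient $\si$, called the \textit{conductivity}, satisfies
\begin{equation}\label{class}
\si>0\ \text{ a.e.},\qquad \si,\ 1/\si\in L_1(0,1).
\end{equation}
Any equation $-(Py')'=\la\rho y$ with positive integrable $1/P$ and $\rho$ takes this form in the normalized travel time coordinate. Let $\theta_1^2<\theta_2^2<\dots$, $\theta_k>0$, be the eigenvalues of \eqref{eqv}--\eqref{bc}. Let $\xi_k=y_k^2(0)$ be the norming constants, where $y_k$ are the real eigenfunctions with $\int_0^1\si y_k^2\,dx=1$.

This paper deals with the reconstruction of $\si$ from the finite data $\{\theta_k,\xi_k\}_{k=1}^n$. Exactly one three-point difference scheme with $n$ nodes has these data, and its coefficients are found by the Lanczos algorithm. Each coefficient plays the role of a grid step multiplied by a value of $\si$ or of $1/\si$, but the grid is unknown. The \textit{optimal grid method} takes the grid that the same computation produces for $\si\equiv1$ (see Section~\ref{sec:prelim}). Our goal is to prove that this method converges under the sole assumption \eqref{class}.

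The link between continued fractions and inverse spectral problems goes back to Stieltjes and Krein (see \cite{KK74}, and \cite{Tou11} for an algorithm based on it). By Krein's theory, the discrete strings determined by the truncated data converge to the original string in the sense of their mass functions. However, this says nothing about the position of the $j$-th mass or about the size of a single coefficient, and the optimal grid method depends on both. Approximations by finite spectral data have also been studied within the uniform stability theory of Savchuk and Shkalikov \cite{SS10,SS14}. That theory treats potentials in Sobolev spaces, for which the data have $l_2$-type asymptotics.

Spectrally matched grids were introduced for direct problems by Druskin and Knizhnerman \cite{DK99} and were applied to inversion by Borcea and Druskin \cite{BD02}. The convergence theorem is due to Borcea, Druskin and Knizhnerman \cite[Theorem~6.1]{BDK05} (see also \cite[Section~3.3]{BDGM12}). It states that the reconstruction converges pointwise and in $L_1(0,1)$ if $\si$ is positive and bounded, $\si(0)=1$, and
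\begin{equation}\label{BDK}
\theta_k=\pi\bigl(k-\tfrac12\bigr)+O\Bigl(\frac1{k^s\log k}\Bigr),\qquad \xi_k=2+O\Bigl(\frac1{k^s}\Bigr)\quad\text{for some }s>1.
\end{equation}
An additional argument given there covers smooth conductivities whose Liouville potential has non-zero mean. The proof combines a perturbation analysis of the Lanczos recursion with a discrete Gelfand--Levitan theory. It proceeds by bounding the total variation of the reconstructions uniformly in $n$.

Subsequently, the method was developed for electrical impedance tomography \cite{BDGM12}, for lossy layered media \cite{BDZ21}, and for wave propagation \cite{ZDGCR24}. The convergence statements in \cite{BDZ21,ZDGCR24} are derived from the theorem of \cite{BDK05}. For a related time-domain construction, error bounds for internal fields were obtained in \cite{DMZ25}. Discontinuous coefficients are the basic model of a layered medium, and they violate \eqref{BDK} (see Example~\ref{ex:jump}). To our knowledge, the convergence of the optimal grid method for them has remained open, and no error estimate in terms of $n$ was available.

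Our main result (Theorem~\ref{thm:conv}) establishes the convergence on the whole class \eqref{class}, which is the class where the problem \eqref{eqv}--\eqref{bc} is regular. It is deduced from a uniform estimate for the partial sums of the discrete coefficients (Theorem~\ref{thm:uni}). The same estimate gives the exact order of the error for conductivities of bounded variation (Theorem~\ref{thm:BV}) and power rates for rougher ones (Theorem~\ref{thm:Hol}).

Since the data have no asymptotics of the type \eqref{BDK}, we do not treat them as a perturbation. Instead, we run the Lanczos process from both ends of the Jacobi matrix. The spectral measure at the far end is found by the duality of de Boor and Saff \cite{dBS86}. It turns out to be the spectral measure of the differential operator at $x=1$ multiplied by an explicit weight between $0$ and $1$. This has two consequences. First, the \textit{products} of consecutive entries of the Jacobi matrix can be compared with those for $\si\equiv1$. Second, a resolvent estimate of Combes--Thomas type \cite{CT73} applies from each end, and the two estimates together tie the $j$-th Lanczos vector to the $j$-th grid point. This gives weak convergence. Strong convergence is then obtained from strict convexity, a principle known from \cite{Vis84}.

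Section~\ref{sec:prelim} describes the method, and Section~\ref{sec:main} states the results. In Section~\ref{sec:repr}, we express the discrete coefficients through the eigenfunction expansion. Section~\ref{sec:jac} is devoted to bounds for the Jacobi matrix and its resolvent. Theorem~\ref{thm:uni} is proved in Section~\ref{sec:uni}, Theorem~\ref{thm:conv} in Section~\ref{sec:conv}, and Theorems~\ref{thm:BV} and~\ref{thm:Hol} in Section~\ref{sec:rates}.

\section{Preliminaries}\label{sec:prelim}

The following \textbf{notations} are kept in all sections:
\begin{itemize}
\item $n$ is the number of given eigenvalues, and $N:=2n$. The dependence on $n$ is often suppressed.
\item $\|f\|_V:=\sup|f|+\Var f$ for a function $f$ on $[0,1]$.
\item $\one_I$ is the indicator of a set $I$, and $|I|$ is its measure.
\item The upper index $0$ marks objects related to the conductivity $\si\equiv1$.
\item $C$ and $c$ are positive \textit{absolute} constants, which may change from line to line. Any dependence on parameters is shown, as in $C(R)$. We write $a\asymp b$ if $cb\le a\le Cb$.
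\end{itemize}

\begin{ip}\label{ip:1}
Given $\{\theta_k,\xi_k\}_{k=1}^n$, construct an approximation of $\si$.
\end{ip}

Let $\nu$ be the measure with the mass $\xi_k/2$ at each of the points $\pm\theta_k$, $k\le n$. Since $\nu$ is even, its $(N\times N)$ Jacobi matrix has zero diagonal. Denote its off-diagonal entries by $b_1,\dots,b_{N-1}>0$, and define $\ell_1,\dots,\ell_N>0$ by
\begin{equation}\label{defl}
\ell_1=\Bigl(\sum_{k=1}^n\xi_k\Bigr)^{-1},\qquad \ell_j\ell_{j+1}=b_j^{-2},\quad 1\le j<N.
\end{equation}
Equivalently, $\ell_j$ are the coefficients of the Stieltjes continued fraction
\begin{equation}\label{cf}
\sum_{k=1}^n\frac{\xi_k}{\la+\theta_k^2}=\cfrac{1}{\ell_1\la+\cfrac{1}{\ell_2+\dots+\cfrac{1}{\ell_{N-1}\la+\cfrac{1}{\ell_N}}}}\,.
\end{equation}
In the notation of \cite{BDK05}, $\ell_{2i-1}=\hat\gamma_i$ and $\ell_{2i}=\gamma_i$.

\begin{example}
For $\si\equiv1$, we have $\theta_k^0=\pi(k-\frac12)$ and $\xi_k^0=2$. Thus $\nu^0$ is the counting measure of $N$ points with spacing $\pi$. Its orthogonal polynomials are the discrete Chebyshev polynomials, so (see \cite[Section~1.5.2]{Gau04})
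\begin{equation}\label{b0}
b_j^0=\frac{\pi j}{2}\sqrt{\frac{N^2-j^2}{4j^2-1}},\quad 1\le j<N.
\end{equation}
\end{example}

The numbers $h_j:=\ell_j^0$ are the steps of the \textit{optimal grid}
$$
x_{-1}=x_0=0,\qquad x_j=x_{j-2}+h_j,\quad 1\le j\le N.
$$
The monotonicity in the next lemma is known from \cite[Lemma~3.2]{BDK05}. We give a short proof together with the bounds that we need.

\begin{lem}\label{lem:grid}
We have $h_1<\dots<h_N$ and $0=x_0<x_1<\dots<x_N<1$. Moreover,
\begin{equation}\label{grid}
h_j\asymp\frac{1}{\sqrt{N(N+1-j)}},\qquad 1-x_j\le C\sqrt{\frac{N+1-j}{N}},\qquad 1-x_N\le h_1.
\end{equation}
\end{lem}

\begin{proof}
The function $g(t):=\sqrt2\,\Gamma(\frac{t+1}2)/\Gamma(\frac t2)$ is log-concave, $g(t)g(t+1)=t$, and $g^2(t)\sim t$ as $t\to\infty$. Put $a_j:=g^2(j)/(j-\frac12)$. Then
$$
h_j=\frac{4}{\pi\,a_j\,g(N+j)\,g(N+1-j)},
$$
because the right-hand side satisfies \eqref{defl} with \eqref{b0}. This gives the first relation in \eqref{grid}. The product $g(N+j)g(N+1-j)$ decreases in $j$ by log-concavity. Next, $a_j\to1$ and $\log(a_ja_{j+1})=f(j)$, where $f(t)=-\log(1-\frac1{4t^2})$ is convex and decreasing. Hence $\log a_j=\sum_{i\ge0}(-1)^if(j+i)$ decreases, and $h_j$ increases. Consequently, $x_j-x_{j-1}=h_j-h_{j-1}+h_{j-2}-\dots\in(0,h_j]$.

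Setting $\la=0$ in \eqref{cf}, we get $x_N=2\sum_{k\le n}(\theta_k^0)^{-2}$. The full series has the sum $1$, and
\begin{equation}\label{tail0}
\sum_{k>n}(\theta_k^0)^{-2}\le\frac1{\pi^2n}.
\end{equation}
Thus $0<1-x_N\le 1/N=h_1$. Finally, $1-x_j\le h_1+\sum_{i>j}h_i$.
\end{proof}

\begin{defin}[Optimal grid reconstruction \cite{BDK05}]\label{def:rec}
Put $I_j:=[x_{j-1},x_j)$ for $j<N$ and $I_N:=[x_{N-1},1]$. The solution of Inverse Problem~\ref{ip:1} given by the optimal grid method is
$$
\si_n(x):=\begin{cases}\ell_j/h_j,& x\in I_j,\ j\text{ odd},\\ h_j/\ell_j,& x\in I_j,\ j\text{ even}.\end{cases}
$$
The odd and the even coefficients also give separate approximations of $\si$ and $1/\si$:
$$
A_n:=\sum_{j\ \mathrm{odd}}\frac{\ell_j}{h_j}\one_{[x_{j-2},x_j)},\qquad B_n:=\sum_{j\ \mathrm{even}}\frac{\ell_j}{h_j}\one_{[x_{j-2},x_j)}.
$$
\end{defin}

By Lemma~\ref{lem:grid}, we have $|I_j|\le2h_j\le Cn^{-1/2}$.

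\section{Main results}\label{sec:main}

We begin with the convergence theorem and then turn to quantitative statements.

\begin{thm}\label{thm:conv}
Let $\si$ satisfy \eqref{class}. Then, as $n\to\infty$:
\begin{enumerate}
\item $A_n\to\si$ and $B_n\to1/\si$ in $L_1(0,1)$.
\item $\log\si_n\to\log\si$ in $L_p(0,1)$ for every $p\in[1,\infty)$.
\item $\si_n\to\si$ and $1/\si_n\to1/\si$ in $L_1(0,a)$ for every $a<1$.
\end{enumerate}
\end{thm}

The error is controlled by two characteristics of $\si$.

\begin{defin}[Functions $\kappa$ and $\om$]\label{def:kappa}
For $t>0$, put
\begin{gather*}
\kappa(t):=1+\inf_{\vv}\left\{\|\log\vv\|_V+t\int_0^1\Bigl(\Bigl|\frac\si\vv-1\Bigr|+\Bigl|\frac\vv\si-1\Bigr|\Bigr)dx\right\},\qquad
\om(t):=\sup_{|I|\le t}\int_I\Bigl(\si+\frac1\si\Bigr)dx,
\end{gather*}
where $\vv$ runs over positive functions of $C^1[0,1]$ and $I$ over subintervals of $[0,1]$. Denote
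$$
\de_n:=\sqrt{\kappa(n)/n}.
$$
\end{defin}

The integral in the definition of $\kappa$ can be made arbitrarily small. Indeed, truncate $\si$ from above and below, mollify the result, and apply dominated convergence twice. Hence $\kappa(t)=o(t)$ as $t\to\infty$. Therefore $\de_n\to0$ and $\om(\de_n)\to0$ for every $\si$ of the class \eqref{class}.

\begin{thm}\label{thm:uni}
Let $\si$ satisfy \eqref{class}, and let $\kappa(n)\le n/3$. Then
\begin{equation}\label{uni}
\Biggl|\sum_{i\le j,\ i\ \mathrm{odd}}\ell_i-\int_0^{x_j}\si\,dx\Biggr|+\Biggl|\sum_{i\le j,\ i\ \mathrm{even}}\ell_i-\int_0^{x_j}\frac{dx}\si\Biggr|\le C\om(\de_n),\quad 1\le j\le N,
\end{equation}
where the constant $C$ is absolute.
\end{thm}

For $R>0$, let $\mathcal B_R$ be the set of conductivities with $\|\log\si\|_V\le R$. On this set, the right-hand side of \eqref{uni} is at most $C(R)n^{-1/2}$.

\begin{thm}\label{thm:BV}
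Let $R>0$ and $n\ge3(R+1)$. Then
\begin{equation}\label{BV1}
\int_0^1\frac{(\si_n-\si)^2}{\si_n\si}\,dx\le C(R)\,n^{-1/2},\quad\si\in\mathcal B_R.
\end{equation}
In particular, $\|\si_n-\si\|_{L_1}\le C(R)n^{-1/4}$. Furthermore,
\begin{equation}\label{BV2}
cR\,n^{-1/4}\le\sup_{\si\in\mathcal B_R}\|\log\si_n-\log\si\|_{L_2}\le C(R)\,n^{-1/4}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:Hol}
Let $R>0$ and $0<\alpha<1$. Suppose that $|\log\si|\le R$ and
$$
\int_0^{1-t}|\si(x+t)-\si(x)|\,dx\le Rt^\alpha,\quad 0<t<1.
$$
Then $\|\log\si_n-\log\si\|_{L_1}\le C(R,\alpha)\,n^{-\alpha^2/4}$ for $n\ge n_0(R,\alpha)$.
\end{thm}

\begin{example}\label{ex:jump}
Let $\si=1$ on $(0,\frac12)$ and $\si=\si_*\ne1$ on $(\frac12,1)$. The eigenvalues are found from the equation $\tan^2(\theta/2)=\si_*$. Hence
$$
|\theta_k-\theta_k^0|=\bigl|2\arctan\sqrt{\si_*}-\tfrac\pi2\bigr|\ne0\quad\text{for all }k.
$$
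Thus the remainders in \eqref{BDK} do not even tend to zero, while Theorem~\ref{thm:BV} applies.
\end{example}

\begin{remark}
All our conclusions are in integral norms. The pointwise convergence proved in \cite{BDK05} under \eqref{BDK} is not asserted for rough $\si$. The lower bound in \eqref{BV2} concerns the reconstruction of Definition~\ref{def:rec}, not all possible methods. We do not claim that the exponent in Theorem~\ref{thm:Hol} is optimal.
\end{remark}

\section{Spectral representation}\label{sec:repr}

In this section, the numbers $\ell_j$ are identified with the squared Lanczos coordinates of two explicit vectors.

Let $H$ be the Hilbert space of pairs $F=(F_1,F_2)$ with $\|F\|^2=\int_0^1(\si|F_1|^2+|F_2|^2/\si)\,dx$. Consider the operator
$$
D(F_1,F_2)=(F_2'/\si,\,-\si F_1'),\qquad F_2(0)=F_1(1)=0,
$$
on absolutely continuous pairs with $DF\in H$. Its inverse $F\mapsto(\int_x^1F_2/\si,\int_0^x\si F_1)$ is compact and symmetric, so $D$ is self-adjoint with discrete spectrum. Denote by $(u,v)$ and $(\tilde u,\tilde v)$ the solutions of the system
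\begin{equation}\label{sys}
u'=-zv/\si,\qquad v'=z\si u
\end{equation}
with $(u,v)(0,z)=(1,0)$ and $(\tilde u,\tilde v)(1,z)=(0,1)$. They are entire functions of exponential type in $z$. The spectrum of $D$ is the set $\La=\{\pm\theta_k\}_{k\ge1}$ of zeros of the even function $\Delta(z):=u(1,z)$.

For $\la=\pm\theta_k$, we have $\int_0^1v^2/\si\,dx=\int_0^1\si u^2dx=1/\xi_k$. Hence an orthonormal basis of eigenfunctions is given by
$$
e_\la=p(\la)\,(u,v)(\cdot,\la)=q(\la)\,(\tilde u,\tilde v)(\cdot,\la),\qquad p(\la)=\sqrt{\xi_k/2},\quad q(\la)=p(\la)v(1,\la).
$$
Integrating the identity $(u\,\partial_zv-v\,\partial_zu)'=\si u^2+v^2/\si$, we get
\begin{equation}\label{pq}
p(\la)q(\la)=-1/\Delta'(\la),\quad\la\in\La.
\end{equation}
In particular, the zeros of $\Delta$ are simple. By Hadamard's theorem, $\Delta=\Delta_nW$, where
$$
\Delta_n(z):=\prod_{k\le n}\Bigl(1-\frac{z^2}{\theta_k^2}\Bigr),\qquad W(z):=\prod_{k>n}\Bigl(1-\frac{z^2}{\theta_k^2}\Bigr).
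$$
Put $\La_n:=\{\pm\theta_k\}_{k\le n}$. Then $0<W<1$ on $\La_n$ and $W=0$ on $\La\setminus\La_n$.

We identify $F\in H$ with the sequence $F(\la):=\langle F,e_\la\rangle$ in $l_2(\La)$, so that $D$ becomes the multiplication by $\la$. For $x\in[0,1]$, introduce the elements
$$
f_x:=(\one_{(0,x)},0),\qquad g_x:=(0,\one_{(x,1)}).
$$
By \eqref{sys} and the boundary conditions, their coordinates are
\begin{equation}\label{fg}
f_x(\la)=\frac{p(\la)v(x,\la)}\la=\frac{q(\la)\tilde v(x,\la)}\la,\qquad
g_x(\la)=\frac{p(\la)u(x,\la)}\la=\frac{q(\la)\tilde u(x,\la)}\la.
\end{equation}

Let $\Pi$ be the orthogonal projector onto the subspace $H_n$ of sequences supported in $\La_n$. Define $\bp,\br\in H_n$ by $\bp:=p\one_{\La_n}$ and $\br:=Wq$. It follows from \eqref{pq} that
\begin{equation}\label{pr}
\bp(\la)\br(\la)=-1/\Delta_n'(\la),\quad\la\in\La_n.
\end{equation}
The Gram--Schmidt process applied to $\bp,D\bp,\dots,D^{N-1}\bp$ gives the \textit{Lanczos basis} $w_1,\dots,w_N$ of $H_n$. Since the spectral measure of $\bp$ is $\nu$, we have
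\begin{equation}\label{jac}
\bp=\ell_1^{-1/2}w_1,\qquad Dw_j=b_{j-1}w_{j-1}+b_jw_{j+1},\qquad b_0=b_N=0.
\end{equation}
Denote by $E_j$ the orthogonal projector onto the span of $w_1,\dots,w_j$, so that $E_0=0$ and $E_N=\Pi$. Put
$$
Z^{(1)}:=W(D)f_1=D^{-1}\br,\qquad Z^{(2)}:=\Pi g_0=D^{-1}\bp.
$$

\begin{lem}\label{lem:Z}
The vector $\br$ is a non-zero multiple of $w_N$, and
\begin{equation}\label{EZ}
\|E_jZ^{(1)}\|^2=\sum_{i\le j,\ i\ \mathrm{odd}}\ell_i,\qquad\|E_jZ^{(2)}\|^2=\sum_{i\le j,\ i\ \mathrm{even}}\ell_i.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pr} and the residue theorem, $\langle D^m\bp,\br\rangle=-\sum_{\la\in\La_n}\la^m/\Delta_n'(\la)=0$ for $0\le m\le N-2$. This proves the first assertion.

Let $c_i$ be the coordinates of $Z^{(1)}$ in the Lanczos basis. Since $DZ^{(1)}=\br$, we have $b_{i-1}c_{i-1}+b_ic_{i+1}=0$ for $i<N$. The equations with odd $i$ show that all even coordinates vanish. Those with even $i$ and \eqref{defl} show that $c_i^2/\ell_i$ is the same for all odd $i$. This ratio equals $1$, because
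$$
\ell_1^{-1/2}c_1=\langle Z^{(1)},\bp\rangle=-\sum_{\la\in\La_n}\frac1{\la\Delta_n'(\la)}=\frac1{\Delta_n(0)}=1.
$$
The coordinates of $Z^{(2)}$ satisfy the same equations for $1<i\le N$, and $b_1c_2=\ell_1^{-1/2}$. Hence the odd ones vanish, and $c_i^2=\ell_i$ for even $i$.
\end{proof}

Since $0\le W\le1$ on $\La$, the relations \eqref{EZ} imply
\begin{equation}\label{total}
\sum_{j=1}^N\ell_j\le\int_0^1\Bigl(\si+\frac1\si\Bigr)dx.
\end{equation}

\section{Bounds for the Jacobi matrix}\label{sec:jac}

Here we compare the entries $b_j$ with $b_j^0$ and deduce the decay of the resolvent in the Lanczos basis. From now on, $n$ is such that $\kappa(n)\le n/3$, and we write
\begin{equation}\label{par}
K:=\kappa(n),\qquad\de:=\de_n=\sqrt{K/n},\qquad y:=\sqrt{Kn},\qquad\varrho:=1+3K/n.
\end{equation}
Thus $K\ge1$, $y\de=K$, $1\le y\le n$, $n^{-1/2}\le\de\le1$, and $\varrho\le2$.

The first lemma is obtained by the Pr\"ufer transformation with a smooth comparison coefficient, which is a standard device for integrable coefficients (cf.\ \cite{AM87}).

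\begin{lem}\label{lem:growth}
For $x\in[0,1]$ and $z\in\mathbb C$,
\begin{equation}\label{growth}
|(u,v)(x,z)|\le e^{x|\Imm z|+K(1+|z|/n)},\qquad|(\tilde u,\tilde v)(x,z)|\le e^{(1-x)|\Imm z|+K(1+|z|/n)}.
\end{equation}
Furthermore,
\begin{gather}\label{weyl}
\varrho^{-1}\le\theta_k/\theta_k^0\le\varrho,\quad k\ge n,\\ \label{mass}
\sum_{\la\in\La_n\cap[a,a+1]}\bigl(p^2(\la)+q^2(\la)\bigr)\le e^{CK},\quad a\in\mathbb R.
\end{gather}
The same bounds, with the same $K$, hold for the conductivity $\si\equiv1$.
\end{lem}

\begin{proof}
Put $\beta:=|\si/\vv-1|+|\vv/\si-1|$, and choose $\vv$ so that $\|\log\vv\|_V+n\int_0^1\beta\,dx\le K$. (For $\si\equiv1$, take $\vv\equiv1$.) The functions $U=\sqrt\vv\,u$ and $V=v/\sqrt\vv$ satisfy
$$
U'=\frac{\vv'}{2\vv}U-z\frac\vv\si V,\qquad V'=-\frac{\vv'}{2\vv}V+z\frac\si\vv U.
$$
Hence
\begin{equation}\label{dlog}
\Bigl|\frac d{dx}\log|(U,V)|\Bigr|\le|\Imm z|+\frac{|\vv'|}{2\vv}+|z|\beta.
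\end{equation}
The passage between $(u,v)$ and $(U,V)$ changes the norm by at most the factor $\exp(\frac12\sup|\log\vv|)$. This gives \eqref{growth} for $(u,v)$, and the solution $(\tilde u,\tilde v)$ is treated in the same way.

For $z=\theta_k$, the polar angle $\vartheta$ of $(U,V)$ satisfies $\vartheta(0)=0$ and
$$
\vartheta'=\theta_k\Bigl(\frac\si\vv\cos^2\vartheta+\frac\vv\si\sin^2\vartheta\Bigr)-\frac{\vv'}\vv\sin\vartheta\cos\vartheta.
$$
The vector $(U,V)$ lies in the same quadrant as $(u,v)$. The polar angle of $(u,v)$ increases, and $u$ has $k-1$ zeros in $(0,1)$ by Sturm's theorem. Therefore $\vartheta(1)=\theta_k^0$, and
\begin{equation}\label{dth}
|\theta_k-\theta_k^0|\le K(1+\theta_k/n),\quad k\ge1.
\end{equation}
For $k\ge n$, we have $\theta_k^0\ge n$. So $|\theta_k-\theta_k^0|\le\frac Kn(\theta_k+\theta_k^0)$, which implies \eqref{weyl}.

In particular, $\theta_n\le2\pi n$. By \eqref{dth}, an interval of length $1$ contains at most $CK$ points of $\La_n$. For $\la\in\La_n$, the inequality \eqref{dlog} gives $|(U,V)|\ge e^{-CK}$, whence
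$$
p^{-2}(\la)=\int_0^1\Bigl(\frac\si\vv U^2+\frac\vv\si V^2\Bigr)dx\ge e^{-CK}\int_0^1(1-\beta)\,dx\ge\frac23e^{-CK}.
$$
The same argument applies to $q$, and \eqref{mass} follows.
\end{proof}

We record two consequences of \eqref{weyl} and \eqref{tail0}:
\begin{equation}\label{tail}
\theta_{n+1}\ge n,\qquad\sum_{k>n}\theta_k^{-2}\le\frac1{2n}.
\end{equation}

The next lemma is the central point of this section. Denote $d_j:=\log(b_j/b_j^0)$.

\begin{lem}\label{lem:prod}
If $1\le i\le i'<N$ and $0<c_i\le c_{i+1}\le\dots\le c_{i'}$, then
\begin{equation}\label{prod}
\Bigl|\sum_{j=i}^{i'}c_jd_j\Bigr|\le CKc_{i'}.
\end{equation}
\end{lem}

\begin{proof}
For $0\le m<N$, let $\mu_m$ be the minimum of $\|P(D)\br\|$ over monic polynomials $P$ of degree $m$. Since $\br$ is a multiple of $w_N$, the recurrence \eqref{jac} yields $\mu_m=\|\br\|\,b_{N-1}\cdots b_{N-m}$. We will prove that
\begin{equation}\label{mu}
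e^{-CK}\le\mu_m/\mu_m^0\le e^{CK}.
\end{equation}
This gives \eqref{prod} for $c_j\equiv1$, and the general case follows by Abel summation.

It suffices to prove the upper bound $\mu_m^*\le e^{CK}\mu_m$ for any two conductivities that satisfy \eqref{growth}, \eqref{mass}, $\max\{\theta_n,\theta_n^*\}\le2\pi n$, and $\theta_k^*\le\varrho\theta_k$ for $k\ge n$. Here the star marks the objects related to the second conductivity. Indeed, by Lemma~\ref{lem:growth}, this applies to $\si$ and $1$ taken in either order. Let $P$ be a polynomial of degree less than $N$, and put $F:=PW$.

\smallskip
\underline{\textsc{Step 1:} Comparison of the weights.}
Let $\la^*\in\La_n^*$ and $t=\la^*/\varrho$. Then $|t|\le\theta_n$, and $0\le1-(\la^*/\theta_k^*)^2\le1-(t/\theta_k)^2$ for $k>n$. Hence $0\le W^*(\la^*)\le W(t)$. By \eqref{mass} for $q^*$, we obtain
\begin{equation}\label{st1}
\|P(D^*/\varrho)\br^*\|^2\le\sum_{\la^*\in\La_n^*}q^*(\la^*)^2\,|F(\la^*/\varrho)|^2\le e^{CK}\sum_j\ \sup_{|t|\le\theta_n,\ \lfloor t\rfloor=j}|F(t)|^2.
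\end{equation}

\underline{\textsc{Step 2:} Interpolation.}
The Lagrange formula and \eqref{pr} give
$$
F(t)=-\sum_{\la\in\La_n}p(\la)\,P(\la)\br(\la)\,\frac{\Delta(t)}{t-\la}.
$$
Group the terms over unit intervals:
$$
s_i:=\sum_{\lfloor\la\rfloor=i}p(\la)P(\la)\br(\la),\qquad S_i:=\sum_{\lfloor\la\rfloor=i}|p(\la)P(\la)\br(\la)|.
$$
By \eqref{mass} and the Cauchy--Schwarz inequality, $\sum|s_i|^2\le\sum S_i^2\le e^{CK}\|P(D)\br\|^2$.

By \eqref{growth} and Cauchy's estimate, $|\Delta|+|\Delta'|\le e^{CK}$ on $[-\theta_n,\theta_n]$. Since $\Delta(\la)=0$, we get $|\Delta(t)/(t-\la)|\le e^{CK}/(1+|t-\la|)$. Consequently, for $j=\lfloor t\rfloor$ and $i=\lfloor\la\rfloor\ne j$,
$$
\Bigl|\frac{\Delta(t)}{t-\la}-\frac{\Delta(t)}{j-i}\Bigr|\le\Bigl|\frac{\Delta(t)}{t-\la}\Bigr|\frac1{|j-i|}\le\frac{e^{CK}}{(j-i)^2}.
$$
Thus
$$
|F(t)|\le e^{CK}\Biggl(\Bigl|\sum_{i\ne j}\frac{s_i}{j-i}\Bigr|+\sum_i\frac{S_i}{1+(j-i)^2}\Biggr).
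$$
Both convolutions are bounded on $l_2(\mathbb Z)$, the first one by Hilbert's inequality. Together with \eqref{st1}, this proves that $\|P(D^*/\varrho)\br^*\|\le e^{CK}\|P(D)\br\|$.

If $P$ is monic of degree $m$, then so is $\varrho^mP(z/\varrho)$. Since $\varrho^m\le e^{6K}$, we arrive at $\mu_m^*\le e^{CK}\mu_m$.
\end{proof}

Introduce the points
$$
t_j:=\frac2\pi\arcsin\frac jN,\quad0\le j\le N,\qquad\text{so that}\quad0<t_{j+1}-t_j\le Cn^{-1/2}.
$$

\begin{lem}\label{lem:decay}
For $|\Imm z|=y$ and $0\le j\le N$,
$$
\|(I-E_j)(D-z)^{-1}\bp\|\le y^{-1/2}e^{CK-yt_j},\qquad\|E_j(D-z)^{-1}\br\|\le y^{-1/2}e^{CK-y(1-t_j)}.
$$
\end{lem}

\begin{proof}
\underline{\textsc{Step 1:} Decay in terms of $b_j$.}
Let $G_i$ be the coordinates of $(D-z)^{-1}\bp$ in the Lanczos basis, and put $T_j:=\sum_{i>j}|G_i|^2$. By \eqref{mass}, we have $T_0\le e^{CK}/y$. Multiply the equations $b_{i-1}G_{i-1}+b_iG_{i+1}=zG_i$ by $\overline{G_i}$, sum over $i>j\ge1$, and take the imaginary part. This gives $yT_j\le b_j|G_j||G_{j+1}|$.

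Put $\eta_i:=\arsinh(y/(2b_i))$ and $\gamma_i:=\exp(2\sum_{l<i}\eta_l)$. Then $\gamma_{i+1}-\gamma_i=(y/b_i)\sqrt{\gamma_i\gamma_{i+1}}$. For $j<N$, summation by parts yields
$$
\sum_{i\le j}\gamma_i|G_i|^2+\gamma_{j+1}T_j=T_0+\sum_{i=1}^j(\gamma_{i+1}-\gamma_i)T_i\le T_0+\frac12\sum_{i=1}^j\bigl(\gamma_i|G_i|^2+\gamma_{i+1}|G_{i+1}|^2\bigr).
$$
Hence $\gamma_{j+1}T_j\le2T_0$. The same argument applies to $\br$ with the order of the basis reversed, because $\br$ is a multiple of $w_N$ and $|\br|\le|q|$. Thus the two norms in the lemma do not exceed
$$
y^{-1/2}\exp\Bigl(CK-\sum_{i=1}^j\eta_i\Bigr)\quad\text{and}\quad y^{-1/2}\exp\Bigl(CK-\sum_{i=j}^{N-1}\eta_i\Bigr),
$$
respectively. The excluded cases, $j=N$ for the first norm and $j=0$ for the second one, are trivial.

\smallskip
\underline{\textsc{Step 2:} Passage to $b_j^0$.}
Put $s_i:=y/(2b_i^0)$. This sequence increases, since $b_i^0=(h_ih_{i+1})^{-1/2}$. The function $d\mapsto\arsinh(se^{-d})$ is convex, so
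$$
\eta_i\ge\arsinh s_i-\frac{s_i}{\sqrt{1+s_i^2}}\,d_i\ge s_i-\min\{s_i,s_i^3\}-\frac{s_i}{\sqrt{1+s_i^2}}\,d_i.
$$
By Lemma~\ref{lem:prod}, the last terms contribute at most $CK$ to the sum over any interval of indices. So do the middle terms, because $s_i\le C\sqrt{K/(N-i)}$. Finally, \eqref{b0} gives
$$
s_i\ge\frac{2y}{\pi\sqrt{N^2-i^2}}\Bigl(1-\frac1{4i^2}\Bigr)\ge y(t_i-t_{i-1})-\frac{C\sqrt K}{i^2}.
$$
Since $y(1-t_{N-1})\le C\sqrt K$, we conclude that $\sum_{i=1}^j\eta_i\ge yt_j-CK$ and $\sum_{i=j}^{N-1}\eta_i\ge y(1-t_j)-CK$.
\end{proof}

\section{Uniform estimate}\label{sec:uni}

This section is devoted to Theorem~\ref{thm:uni}. We split each vector $Z^{(1)}$, $Z^{(2)}$ into two parts, corresponding to $(0,x)$ and $(x,1)$. The first part is estimated from the left end of the Jacobi matrix and the second part from the right end.

Put $M(z):=W(z)e^{-z^2/n}$. For $x\in[0,1]$, define a splitting $Z=Z_x^-+Z_x^+$ in $H_n$ by
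$$
Z_x^-:=M(D)f_x\quad\text{if }Z=Z^{(1)},\qquad Z_x^+:=M(D)g_x\quad\text{if }Z=Z^{(2)}.
$$
For $x<0$, put $Z_x^-:=0$ and $Z_x^+:=Z$. For $x>1$, put $Z_x^-:=Z$ and $Z_x^+:=0$. Let $E(t):=E_j$, where $j$ is the largest index with $t_j\le t$, and let $E(t):=0$ for $t<0$.

\begin{lem}\label{lem:loc}
There is an absolute constant $C_1\ge1$ such that, with $L:=C_1\de$,
\begin{equation}\label{loc}
\|(I-E(x+L+s))Z_x^-\|+\|E(x-L-s)Z_x^+\|\le2\de^{1/2}e^{-s/\de}
\end{equation}
for $Z\in\{Z^{(1)},Z^{(2)}\}$, $x\in\mathbb R$, and $s\ge0$.
\end{lem}

\begin{proof}
For $x\notin[0,1]$, the left-hand side is zero. Let $x\in[0,1]$. By \eqref{fg}, the coordinates of the two parts have the form
$$
Z_x^-(\la)=\pm\bp(\la)\frac{\Phi^-(\la)-\Phi^-(0)}\la,\qquad Z_x^+(\la)=\pm\br(\la)\frac{\Phi^+(\la)-\Phi^+(0)}\la,
$$
where
\begin{align*}
\Phi^-(z)&=M(z)v(x,z),&\Phi^+(z)&=e^{-z^2/n}\tilde v(x,z)&&\text{for }Z=Z^{(1)},\\
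\Phi^-(z)&=M(z)u(x,z),&\Phi^+(z)&=e^{-z^2/n}\tilde u(x,z)&&\text{for }Z=Z^{(2)}.
\end{align*}
By \eqref{tail}, we have $|W(z)|\le e^{|z|^2/(2n)}$. Let $a=\operatorname{Re}z$ and $|\Imm z|\le y$. Using \eqref{growth}, the relation $y^2=Kn$, and the inequality $K|a|/n\le K+a^2/(4n)$, we get
$$
|\Phi^-(z)|\le e^{xy+CK-a^2/(4n)},\qquad|\Phi^+(z)|\le e^{(1-x)y+CK-a^2/(4n)}.
$$
Therefore, Cauchy's formula is valid on the boundary $\Gamma$ of the strip $|\Imm z|<y$, and it gives
$$
Z_x^-=\pm\frac1{2\pi i}\int_\Gamma\frac{\Phi^-(z)}z(D-z)^{-1}\bp\,dz,\qquad Z_x^+=\pm\frac1{2\pi i}\int_\Gamma\frac{\Phi^+(z)}z(D-z)^{-1}\br\,dz.
$$
Note that $\int_\Gamma e^{-a^2/(4n)}|z|^{-1}|dz|\le C\sqrt n/y\le C$. Applying Lemma~\ref{lem:decay}, we obtain
$$
\|(I-E_j)Z_x^-\|\le y^{-1/2}e^{CK-y(t_j-x)},\qquad\|E_jZ_x^+\|\le y^{-1/2}e^{CK-y(x-t_j)}.
$$
It remains to recall that $K=y\de$, $y\ge1/\de$, and $t_{j+1}-t_j\le C\de$.
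\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
Write $\om:=\om(\de)$. Clearly, $\de\le\om$ and $\om(3L)\le C\om$.

\smallskip
\underline{\textsc{Step 1:} Smoothing errors.}
Put $\zeta(\la):=\min\{1,\la^2/n\}$. We claim that
\begin{equation}\label{zeta}
\langle\zeta(D)F,F\rangle\le4\om\quad\text{for }F=f_x\text{ and }F=g_x,\quad x\in[0,1].
\end{equation}
Indeed, for $F=f_x$, take $\chi(t)=(\min\{1,(x-t)_+/\de\},0)$. For $F=g_x$, take $\chi(t)=(0,\min\{1,(t-x)_+/\de\})$. Then $\chi$ lies in the domain of $D$, $\|F-\chi\|^2\le\om$, and $\|D\chi\|^2\le\om/\de^2\le n\om$. Hence $\|\zeta^{1/2}(D)F\|\le\|F-\chi\|+n^{-1/2}\|D\chi\|\le2\om^{1/2}$.

By \eqref{tail}, the functions $1-M$, $1-WM$, and $1-\one_{\La_n}$ lie between $0$ and $\min\{1,2\zeta\}$ on $\La$. We have
\begin{align*}
\langle Z_x^-,Z\rangle&=\langle(WM)(D)f_x,f_1\rangle&&\text{for }Z=Z^{(1)},\\
\langle Z_x^-,Z\rangle&=\langle\Pi g_0,g_0\rangle-\langle M(D)g_x,g_0\rangle&&\text{for }Z=Z^{(2)}.
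\end{align*}
By \eqref{zeta} and the Cauchy--Schwarz inequality, the replacement of these multipliers by $1$ causes an error of at most $C\om$. Thus, for $x\in[0,1]$,
\begin{equation}\label{mainterm}
\Bigl|\langle Z_x^-,Z\rangle-\int_0^x\si^{\pm1}dt\Bigr|\le C\om,
\end{equation}
with the plus sign for $Z^{(1)}$ and the minus sign for $Z^{(2)}$.

Next, we show that
\begin{equation}\label{incr}
\|Z_{x'}^--Z_x^-\|\le C\om^{1/2},\quad x,x'\in\mathbb R,\quad|x'-x|\le3L.
\end{equation}
For $x,x'\in[0,1]$, this holds because $\|M(D)\|\le1$. It remains to bound the jumps $Z_0^-$ and $Z_1^+$ at the endpoints. Each of them equals $0$, $(\Pi-M(D))g_0$, or $(W-M)(D)f_1$, so its norm is at most $C\om^{1/2}$ by \eqref{zeta}.

\smallskip
\underline{\textsc{Step 2:} Layers.}
Consider the orthogonal projectors $Q(t):=E(t+L)-E(t)$. By \eqref{loc} and \eqref{incr},
$$
\|Q(t)Z\|\le\|(I-E(t))Z_{t-L}^-\|+\|Z_{t+2L}^--Z_{t-L}^-\|+\|E(t+L)Z_{t+2L}^+\|\le C\om^{1/2}
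$$
for all $t\in\mathbb R$. Furthermore,
$$
\|Q(x+mL)Z_x^-\|\le\|(I-E(x+mL))Z_x^-\|\le C\om^{1/2}e^{-m},\quad m=0,1,2,\dots
$$
For $m\ge1$, this follows from \eqref{loc}. For $m=0$, we first replace $Z_x^-$ by $Z_{x-L}^-$ using \eqref{incr}. Consequently,
$$
|\langle(I-E(x))Z_x^-,Z\rangle|\le\sum_{m\ge0}\|Q(x+mL)Z_x^-\|\,\|Q(x+mL)Z\|\le C\om.
$$
The same computation with the projectors $Q(x-(m+1)L)$ gives $|\langle E(x)Z_x^+,Z\rangle|\le C\om$.

\smallskip
\underline{\textsc{Step 3:} Conclusion.}
We have
$$
\|E(x)Z\|^2=\langle Z_x^-,Z\rangle-\langle(I-E(x))Z_x^-,Z\rangle+\langle E(x)Z_x^+,Z\rangle.
$$
Set $x=t_j$ and use \eqref{EZ}, \eqref{mainterm}, and Step~2. This proves \eqref{uni} with $t_j$ in place of $x_j$. For the conductivity $\si\equiv1$, we have $\kappa\equiv1$, and the proved estimate implies $|x_j-t_j|\le Cn^{-1/2}\le C\de$. Hence $t_j$ can be replaced by $x_j$.
\end{proof}

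\section{Convergence of the reconstruction}\label{sec:conv}

Theorem~\ref{thm:uni} controls the sums of $\ell_j$, and Lemma~\ref{lem:prod} controls the sums of $\log\ell_j$. Here we combine them to exclude oscillations and to prove Theorem~\ref{thm:conv}.

Put $\Psi(\tau):=e^\tau-1-\tau\ge0$. For a positive function $\vv\in C^1[0,1]$, denote
\begin{gather*}
\mathcal E(\vv):=\int_0^1\frac{(\si-\vv)^2}{\si\vv}\,dx,\qquad\mathcal V(\vv):=\|\vv\|_V+\|1/\vv\|_V,\\
\tau_j:=\log(\ell_j/h_j)+(-1)^j\log\vv(x_j).
\end{gather*}
Thus $|\tau_j|=|\log\si_n(x)-\log\vv(x_j)|$ for $x\in I_j$. Note that $\mathcal V(\vv)\ge2$ and $\Var\log\vv\le\mathcal V(\vv)$.

\begin{lem}\label{lem:ent}
For $1\le J<N$,
\begin{equation}\label{ent}
\sum_{j=1}^Jh_j\bigl(\Psi(\tau_j)+\Psi(\tau_{j+1})\bigr)\le2\mathcal E(\vv)+C\mathcal V(\vv)\om(\de)+C(Kh_J+1-x_{J-1}).
\end{equation}
For $J=N-\lceil K\rceil$, the last term is at most $C\de$.
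\end{lem}

\begin{proof}
Since $|I_j|\le C\de$, Theorem~\ref{thm:uni} shows that the step function $\sum_{x_j\le x,\ j\ \mathrm{odd}}\ell_j$ differs from $\int_0^x\si\,dt$ by at most $C\om(\de)$ on the whole of $[0,1]$. The same is true for even $j$ and $1/\si$. Integration by parts gives
$$
\sum_{j=1}^Nh_je^{\tau_j}=\sum_{j\ \mathrm{odd}}\frac{\ell_j}{\vv(x_j)}+\sum_{j\ \mathrm{even}}\ell_j\vv(x_j)\le2+\mathcal E(\vv)+C\mathcal V(\vv)\om(\de).
$$
As $h_j<h_{j+1}$, the sum $\sum_{j\le J}h_j(e^{\tau_j}+e^{\tau_{j+1}})$ is at most twice this quantity. Next, $\sum_{j\le J}h_j=x_J+x_{J-1}\ge2x_{J-1}$. Finally, \eqref{defl} implies
\begin{equation}\label{pair}
\tau_j+\tau_{j+1}=-2d_j+(-1)^j\bigl(\log\vv(x_j)-\log\vv(x_{j+1})\bigr).
\end{equation}
By Lemma~\ref{lem:prod} with $c_j=h_j$, we get
$$
\Bigl|\sum_{j\le J}h_j(\tau_j+\tau_{j+1})\Bigr|\le CKh_J+h_J\Var\log\vv.
$$
These three estimates and the bound $h_J\le C\om(\de)$ yield \eqref{ent}. The last assertion follows from \eqref{grid}.
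\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $\kappa(n)=o(n)$, the preceding results apply for all large $n$.

\smallskip
\underline{\textsc{Step 1:} Convergence of $A_n$ and $B_n$.}
Fix $\vv$ and $\eps>0$, and take $J=N-\lceil K\rceil$. As $n\to\infty$, the right-hand side of \eqref{ent} tends to $2\mathcal E(\vv)$, the mesh of the grid tends to zero, and $x_J\to1$. We have $\Psi(\tau)\ge\Psi(-\eps)>0$ for $|\tau|\ge\eps$, and the interval $[x_{j-2},x_j)$ has length $h_j$. By the uniform continuity of $\log\vv$,
$$
\limsup_{n\to\infty}\bigl|\{x\colon|\log A_n-\log\vv|\ge2\eps\}\bigr|\le\frac{2\mathcal E(\vv)}{\Psi(-\eps)}.
$$
Also, $|\{x\colon|\log\si-\log\vv|\ge\eps\}|\le\mathcal E(\vv)/\eps^2$. The value $\mathcal E(\vv)$ does not exceed the integral in the definition of $\kappa$, so it can be made arbitrarily small. Hence $A_n\to\si$ in measure. In the same way, $B_n\to1/\si$ in measure.

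By \eqref{uni} with $j=N$, the integrals of the non-negative functions $A_n$ and $B_n$ converge to those of $\si$ and $1/\si$. Scheff\'e's lemma now gives assertion~1. At each point $x<x_{N-1}$, the function $\si_n$ equals either $A_n$ or $1/B_n$. Thus $\log\si_n\to\log\si$ in measure.

\smallskip
\underline{\textsc{Step 2:} Uniform integrability.}
On $I_j$, $j<N$, we have $A_nB_n=e^{-2d_j}$. Since $b_j\le\|D\Pi\|=\theta_n\le2\pi n$, the relations \eqref{grid} imply
$$
e^{d_j}\le Cnh_{j+1}\le C\sqrt{\frac N{N-j}}\le\frac C{1-x},\quad x\in I_j.
$$
Consequently,
\begin{equation}\label{dom}
\si_n+\frac1{\si_n}\le\frac{C(A_n+B_n)}{(1-x)^2},\quad0\le x<x_{N-1}.
\end{equation}
The functions $A_n+B_n$ are uniformly integrable by Step~1, so assertion~3 follows from Vitali's theorem.

On the interval $I_N$, whose length is at most $Cn^{-1/2}$, we have
$$
\frac1{\si_n}=\frac{\ell_N}{h_N}\le Cn^{1/2}\ell_N,\qquad\si_n=e^{2d_{N-1}}\frac{\ell_{N-1}}{h_{N-1}}\le Cn^{3/2}\ell_{N-1}.
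$$
Combining this with \eqref{dom}, \eqref{total}, and H\"older's inequality, we obtain
\begin{equation}\label{exp}
\int_0^1e^{|\log\si_n|/4}\,dx\le C\Bigl(\int_0^1\Bigl(\si+\frac1\si\Bigr)dx\Bigr)^{1/4}.
\end{equation}
Hence $\log\si_n$ is bounded in every $L_p$, $p<\infty$. Together with the convergence in measure, this proves assertion~2.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

The two remaining theorems are obtained from Lemma~\ref{lem:ent} by a suitable choice of $\vv$.

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
\underline{\textsc{Step 1:} Upper bounds.}
Let $\si\in\mathcal B_R$. Extend $\log\si$ by constants outside $[0,1]$, and let $\log\vv$ be its mollification. Then $\|\log\vv\|_V\le R$ and $\mathcal V(\vv)\le C(R)$. Moreover, $\vv\to\si$ a.e.\ and boundedly as the mollification parameter tends to zero. In particular, $K\le R+1\le n/3$ and $\om(\de)\le C(R)n^{-1/2}$. Lemma~\ref{lem:ent} with $J=N-1$ gives
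$$
\sum_{j<N}h_j\bigl(\Psi(\tau_j)+\Psi(\tau_{j+1})\bigr)\le2\mathcal E(\vv)+C(R)n^{-1/2}.
$$

By \eqref{pair} and Lemma~\ref{lem:prod}, we have $|\tau_j+\tau_{j+1}|\le R_1$, where $R_1$ depends only on $R$. For any $\tau,\tau'$ with $|\tau+\tau'|\le R_1$,
$$
\cosh\tau-1\le C(R)\bigl(\Psi(\tau)+\Psi(\tau')\bigr).
$$
Indeed, if $\tau\ge-R_1-1$, then $\cosh\tau-1\le C(R)\Psi(\tau)$. Otherwise $\tau'\ge1$, and $\cosh\tau\le e^{R_1+\tau'}\le C(R)\Psi(\tau')$. Since $h_N\le Ch_{N-1}$, we conclude that
$$
\sum_{j=1}^Nh_j(\cosh\tau_j-1)\le C(R)\bigl(\mathcal E(\vv)+n^{-1/2}\bigr).
$$
Using the inequalities $\cosh(\tau+s)\le e^{|s|}\cosh\tau$ and $|I_j|\le2h_j\le Cn^{-1/2}$, we get
\begin{align*}
\int_0^1\frac{(\si_n-\vv)^2}{\si_n\vv}\,dx&=2\int_0^1\Bigl(\cosh\log\frac{\si_n}\vv-1\Bigr)dx\\
&\le C(R)\sum_{j=1}^Nh_j\Bigl(\cosh\tau_j-1+\osc_{I_j}\log\vv\Bigr)\le C(R)\bigl(\mathcal E(\vv)+n^{-1/2}\bigr).
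\end{align*}
Letting $\vv\to\si$, we arrive at \eqref{BV1}.

The upper bound in \eqref{BV2} follows, because $\tau^2\le2(\cosh\tau-1)$. Since $\si_n\le2\si+(\si_n-\si)^2/\si_n$, the estimate \eqref{BV1} also gives $\int_0^1\si_n\si\,dx\le C(R)$. The $L_1$-bound is then a consequence of the Cauchy--Schwarz inequality.

\smallskip
\underline{\textsc{Step 2:} Lower bound.}
One of the intervals $I_{N-1}$, $I_N$ has length at least $h_N/2\ge cn^{-1/2}$. Denote it by $I_*$. Let $\log\si$ be equal to $0$ to the left of the midpoint of $I_*$ and to $R/2$ to the right of it. Then $\si\in\mathcal B_R$. The function $\si_n$ is constant on $I_*$, so $\|\log\si_n-\log\si\|_{L_2}^2\ge|I_*|R^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hol}]
In this proof, constants depend on $R$ and $\alpha$. For $0<t<1$, let $\vv_t$ be the mollification at scale $t$ of the even $2$-periodic extension of $\si$. The standard estimates for mollifiers give
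$$
|\log\vv_t|\le R,\qquad\|\si-\vv_t\|_{L_1}\le Ct^\alpha,\qquad\mathcal V(\vv_t)\le Ct^{\alpha-1}.
$$
The choice $t=1/n$ shows that $K\le Cn^{1-\alpha}$. So $K\le n/3$ for $n\ge n_0(R,\alpha)$, and $\om(\de)\le Cn^{-\alpha/2}$.

Now take $t=n^{-\alpha/2}$, $\vv=\vv_t$, and $J=N-\lceil K\rceil$. Lemma~\ref{lem:ent} yields $\sum_{j\le J}h_j\Psi(\tau_j)\le Ct^\alpha$. Since $\Psi(\tau)\ge c\min\{\tau^2,|\tau|\}$, the Cauchy--Schwarz inequality gives $\sum_{j\le J}h_j|\tau_j|\le Ct^{\alpha/2}$. Therefore
$$
\int_0^{x_J}|\log\si_n-\log\si|\,dx\le Ct^{\alpha/2}+Cn^{-1/2}\Var\log\vv+C\|\si-\vv\|_{L_1}\le Ct^{\alpha/2}.
$$
By \eqref{exp}, we have $\|\log\si_n\|_{L_2}\le C$. Hence the integral over $(x_J,1)$ is at most $C(1-x_J)^{1/2}\le Ct^{1/2}$. As $t^{\alpha/2}=n^{-\alpha^2/4}$, the theorem is proved.
\end{proof}

\end{document}
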